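\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\d{\partial}
\def\wt{\widetilde}
\newcommand\R{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Id}{\operatorname{Id}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}

\begin{document}
\title[Global low Mach number limit with large temperature variations]{Global solutions and low Mach number limit for viscous and heat-conductive gases with large temperature variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
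The low Mach number limit of the full Navier-Stokes equations, with ill-prepared data and temperature variations of order one, was justified by T. Alazard on a short time interval. We prove that, for perfect gases in $\R^3,$ it is valid on the whole lifespan of the limit system, with no smallness condition. If the limit solution is global, then so is the compressible one for small Mach number, and the convergence is global in both time and space. The data are only required to be in $H^2,$ with no weight. As an application, we get global strong solutions with arbitrarily large temperature variations and acoustic data when the initial temperature is radial and the momentum is irrotational, or when the shear viscosity is large. The proof carries the Lyapunov functionals and time-weighted estimates used by R. Danchin and J. Xu near constant states over to strongly inhomogeneous flows.
\end{abstract}

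\maketitle

\section{Introduction}
In dimensionless variables, a viscous and heat-conductive perfect gas filling $\R^3$ obeys
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\d_t\rho+\dv(\rho u)=0,\\
&\d_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\ep^{-2}\nabla P=0,\\
&\tfrac1{\gamma-1}\,\rho(\d_t\cT+u\cdot\nabla\cT)+P\dv u-\kappa\Delta\cT=\ep^2\Phi,\qquad P=\rho\cT.
\end{aligned}\right.
\end{equation}
Here $\rho>0$ is the density, $u$ the velocity, $\cT>0$ the temperature and $\ep\in(0,1]$ the Mach number. We have set $\cA\triangleq\mu\Delta+(\lambda+\mu)\nabla\dv$ and $\Phi\triangleq\frac\mu2|\nabla u+{}^T\nabla u|^2+\lambda(\dv u)^2.$ The coefficients are constant, with
$$\mu>0,\qquad\nu\triangleq\lambda+2\mu>0,\qquad\kappa>0,\qquad\gamma>1,$$
and $(\rho,u,\cT)$ tends to $(1,0,1)$ at infinity.

We are interested in the regime where $P=1+\ep p$ with $p$ of order one, while $\cT-1$ is of order one too. The formal limit as $\ep\to0$ is then not incompressible. With $k\triangleq(\gamma-1)\kappa/\gamma,$ it reads (see \cite{Lions})
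\begin{equation}\label{LM}
\left\{\begin{aligned}
&\d_t\rho+\dv(\rho u)=0,\qquad \rho\cT=1,\qquad \dv u=k\Delta\cT,\\
&\d_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nabla\Pi=0.
\end{aligned}\right.
\end{equation}
That system and its variants have been studied in e.g. \cite{BdV,BGZ,DL}.

For fixed $\ep,$ global solutions of \eqref{NSF} near a constant state go back to Matsumura and Nishida \cite{MN}. They were constructed in critical spaces in \cite{D1,DH}, and their optimal decay in that setting is due to Danchin and Xu \cite{DX}. Those results may be rescaled so as to be uniform in $\ep,$ but they then require $\cT-1$ to be of size $\ep.$ Temperature variations of size $\ep$ are also the setting of the weak solution theory in \cite{FN}. For variations of order one, the reference result is the following theorem of Alazard \cite{A}, which builds on the work of M\'etivier and Schochet \cite{MS} on the Euler equations.

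\begin{thm}[\cite{A}]\label{thm:A}
Let $s\geq6$ be an integer, and let $(p_0^\ep,u_0^\ep,\log\cT_0^\ep)$ be bounded in $H^{s+1}(\R^3),$ with $\ep$ small. There exists $T>0,$ depending on that bound, such that the solutions of \eqref{NSF} exist and are uniformly bounded on $[0,T].$ If moreover $\log\cT_0^\ep$ converges in $H^s$ to some $\theta_0$ with $\langle x\rangle^\delta\theta_0\in H^s$ for some $\delta>2,$ then, up to extraction, $(u^\ep,\cT^\ep)$ converges in $L^2(0,T;H^{s'}_{loc}),$ $s'<s,$ to a solution of \eqref{LM}.
\end{thm}

Much more is known in the barotropic case. Combining the dispersive approach of \cite{DG} with estimates in Besov spaces, Danchin \cite{D2} proved that, for large ill-prepared data and small $\ep,$ the compressible solution lives as long as the incompressible one, and is global if the latter is.

To our knowledge, whether the same is true for \eqref{NSF} and \eqref{LM} has remained open. The global results with temperature variations of order one that we are aware of concern diffusion waves of small amplitude: see Huang, Wang and Wang \cite{HWW} in dimension one, and the recent work of Ju, Li and Meng \cite{JLM} in $\R\times\mathbb T^2.$ In \cite{JLM} the global statement is for well-prepared data, while large amplitudes and ill-prepared data are treated locally in time. For bounded domains, see \cite{GJJO}.

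Two features of \eqref{NSF} stand in the way. First, the singular term $\ep^{-1}\rho^{-1}\nabla p$ has a coefficient with variations of order one, so that it commutes neither with derivatives nor with spectral localization. Second, sound propagates in a medium that depends on the unknown and may trap rays, and no Strichartz estimate is available. The purpose of this paper is to overcome both difficulties and to answer the question positively.

\section{Reformulation of the system and main results}

Let $V\triangleq1/\rho,$ $m\triangleq\rho u,$ $\ell\triangleq\log\cT$ and $D_t\triangleq\d_t+u\cdot\nabla.$ We split the velocity into a thermal part $z$ and an \emph{effective velocity} $w$:
$$z\triangleq k\nabla\cT,\qquad w\triangleq u-z,\qquad X\triangleq\dv w,\qquad Y\triangleq\dv z,\qquad\omega\triangleq\curl u=\curl w.$$
With $\sigma_2\triangleq Y-(\gamma-1)X$ and $\sigma_1\triangleq\nu(X+Y)-k\sigma_2,$ the temperature equation becomes
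\begin{equation}\label{eq:T}
\rho D_t\cT=\sigma_2+r,\qquad r\triangleq(\gamma-1)(\ep^2\Phi-\ep p\dv u).
\end{equation}
Since $D_tP=\rho D_t\cT-P\dv u$ and $\cA u=\nu\nabla\dv u-\mu\curl\omega,$ the unknown $U\triangleq(p,w,z)$ satisfies
\begin{equation}\label{sys}
\left\{\begin{aligned}
&D_tp+\gamma\ep^{-1}X=f,\\
&\rho D_tw+\ep^{-1}\nabla p+\mu\curl\omega-\nabla\sigma_1=-h,\\
&\rho D_tz-k\nabla\sigma_2=h,
\end{aligned}\right.
\end{equation}
where
$$f\triangleq-\gamma p\dv u+(\gamma-1)\ep\Phi,\qquad h\triangleq k\nabla r-k(\sigma_2+r)\nabla\log\rho-\rho\sum_jz^j\nabla u^j.$$
Writing $\|\cdot\|_q$ for the $L^q(\R^3)$ norm and $\|\cdot\|$ for the $L^2$ norm, we set
$$E\triangleq\|\nabla U\|^2+\ep^2\|\nabla^2(p,u)\|^2,\qquad H\triangleq\|\nabla^2U\|^2+\ep^2\|\nabla^3u\|^2,$$
and introduce the decay functional
\begin{equation}\label{def:D}
\cD(t)\triangleq\sup_{\tau\leq t}\bigl(\|U\|^2+(1+\tau)E\bigr)+\int_0^t\bigl(\|\nabla U\|^2+(1+\tau)H\bigr)\,d\tau.
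\end{equation}

In the limit system, $v\triangleq u-k\nabla\cT$ is divergence free and $\rho u=\rho v+k\nabla\ell.$ Hence, after a change of $\Pi,$ System \eqref{LM} is equivalent to
\begin{equation}\label{LM2}
\left\{\begin{aligned}
&\d_t\ell+v\cdot\nabla\ell-k\cT\Delta\ell=0,\qquad\dv v=0,\\
&\rho(\d_tv+u\cdot\nabla v)-\mu\Delta v+\nabla\Pi=-k\sum_j\d_j(u^j\nabla\ell).
\end{aligned}\right.
\end{equation}
We look for $(\cT,v)$ in the class $\cX_T$ defined by
$$\ell\in\cC([0,T];H^2)\cap L^2_T(H^3),\qquad v\in\cC([0,T];H^1)\cap L^2_T(H^2),\qquad\d_tv\in L^2_T(L^2).$$
Let $\cP$ be the Leray projector and $\cQ\triangleq\Id-\cP.$ Our main result is the following.

\begin{thm}\label{thm:main}
Let $\cT_0-1\in H^2$ with $\inf\cT_0>0,$ and let $v_0\in H^1$ be divergence free. Then \eqref{LM2} has a unique maximal solution $(\cT,v)$ with data $(\cT_0,v_0),$ belonging to $\cX_T$ for all $T$ less than its lifespan $T^*\in(0,+\infty].$

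Consider data $(p_0^\ep,u_0^\ep,\cT_0^\ep-1)\in H^2$ for \eqref{NSF}, with $\rho_0^\ep=(1+\ep p_0^\ep)/\cT_0^\ep,$ such that
\begin{gather}
\sup_\ep\bigl(\|(p_0^\ep,u_0^\ep)\|_{H^1}+\ep\|\nabla^2(p_0^\ep,u_0^\ep)\|+\|\cT_0^\ep-1\|_{H^2}\bigr)<\infty,\label{data1}\\
\cT_0^\ep-\cT_0\to0\quad\hbox{and}\quad\cP(\rho_0^\ep u_0^\ep)\to\cP(v_0/\cT_0)\quad\hbox{in }L^2\ \hbox{ as }\ \ep\to0.\label{data2}
\end{gather}
Let $T<T^*,$ or $T=+\infty$ if $T^*=+\infty.$ Then for all small enough $\ep,$ System \eqref{NSF} has a unique strong solution on $[0,T]$ (on $\R_+$ if $T=+\infty$), and
\begin{equation}\label{bound}
\cD^\ep(T)+\|\log\cT^\ep\|_{L^\infty_T(L^\infty)}\leq C
\end{equation}
with $C$ independent of $\ep.$ Moreover, setting $u=v+k\nabla\cT,$ we have as $\ep\to0,$
\begin{equation}\label{conv}
\|(p^\ep,u^\ep-u)\|_{L^2_T(L^\infty)}+\|\cT^\ep-\cT\|_{L^\infty_T(L^\infty)}+\|\nabla(\cT^\ep-\cT)\|_{L^\infty_T(L^4)}\to0.
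\end{equation}
Conversely, if \eqref{bound} holds for some finite $T$ along a sequence $\ep\to0,$ then $T<T^*.$
\end{thm}

Strong solutions are those of Proposition \ref{prop:local} below. A few remarks are in order.
\begin{itemize}
\item Nothing is small but $\ep.$ The pressure fluctuation and the potential part of the momentum are merely bounded. When $T^*=+\infty,$ no global bound on the limit solution is assumed.
\item Any fixed $(p_0,u_0,\cT_0-1)\in H^2$ with $\inf\cT_0>0$ is allowed. In that case $v_0=u_0-\cT_0\nabla\phi$ with $\dv(\cT_0\nabla\phi)=\dv u_0.$ It is in $H^1$ by elliptic regularity, since $\nabla\cT_0\in L^6.$
\item One may restrict $\ep$ to any sequence. Arguing by contradiction, we thus see that for a given bound in \eqref{data1}, it suffices that $\ep$ and the $L^2$ distances in \eqref{data2} be less than some $\delta>0.$
\item Inequality \eqref{bound} contains the decay estimates $\|\nabla U^\ep(t)\|\lesssim(1+t)^{-1/2}$ and $\|\cT^\ep(t)-1\|_\infty\lesssim(1+t)^{-1/4},$ uniformly in $\ep.$
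\item Even for short times, the statement improves on Theorem \ref{thm:A}: it needs less regularity and no weight, and the convergence is global in space. On the other hand, \cite{A} allows for variable and vanishing diffusion coefficients, which we do not. Our proof gives no rate in \eqref{conv}.
\end{itemize}

Checking that $T^*=+\infty$ in two situations yields unconditional global existence results.
\begin{cor}\label{cor}
Let $(p_0,u_0,\cT_0-1)\in H^2$ with $\inf\cT_0>0.$ Assume that either
\begin{enumerate}
\item[(a)] $\cT_0$ is radial and $\curl(u_0/\cT_0)=0,$ the coefficients being arbitrary, or
\item[(b)] $\mu\geq\mu_0,$ for a suitable $\mu_0$ depending only on $u_0,$ $\cT_0$ and $k.$
\end{enumerate}
Then for small enough $\ep,$ System \eqref{NSF} has a unique global strong solution, and \eqref{bound} and \eqref{conv} hold with $T=+\infty.$
\end{cor}
In case (a), no symmetry is required of $p_0$ and $u_0.$ By the third remark above, small nonsymmetric perturbations of $\cT_0$ are allowed as well.

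\medbreak
Let us outline the proof. Three ideas are taken from \cite{DX}. The first is to recover the dissipation of the non-diffusive unknown from a Lyapunov functional with a cross term, without computing any Green function. The second is to pass to an effective velocity and to treat high frequencies through a damped transport equation, as in \cite{Hoff,Haspot}. The third is to close the estimates on a time-weighted functional. As frequency localization is not possible here, our functionals are written in the physical space, with weights adapted to the density. The velocity $u-k\nabla\cT$ is the one that appears in \cite{A}.

In \cite{DX}, decay is proved after global existence. Here the order is reversed. We show that $\cD(t)$ is bounded, uniformly in $\ep$ and $t,$ in terms of the data and of the weaker quantity
\begin{equation}\label{def:N}
N(t)\triangleq\int_0^t\|U\|_\infty^2\,d\tau+\sup_{\tau\leq t}\bigl(\|z\|_4+\|\ell\|_\infty\bigr).
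\end{equation}
The time weights then imply that large times contribute little to $N.$ It thus suffices to prove that $N$ converges to its limit value on bounded intervals, which amounts to showing that sound disperses. In bounded regions, we freeze the medium and use the absence of eigenvalues, in the spirit of \cite{MS} and of the RAGE argument in \cite{FN}. The theorem of Koch and Tataru \cite{KT} applies with exactly $H^2$ regularity. Far from the origin, we use the free Strichartz estimate on short time windows, a device familiar from quasilinear wave equations \cite{BC}.

Section \ref{sec:tools} collects the tools. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}.

\section{Notation and auxiliary results}\label{sec:tools}

We write $A\lesssim B$ for $A\leq CB,$ and $L^q_T(Z)$ for $L^q(0,T;Z).$ For $\alpha>0,$ let $S_\alpha$ be the Fourier multiplier with symbol $\chi(\alpha\xi),$ where $\chi\in\cC_c^\infty(\R^3)$ equals $1$ near $0.$ We shall use freely the Gagliardo-Nirenberg inequalities
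\begin{equation}\label{GN}
\begin{gathered}
\|g\|_6\lesssim\|\nabla g\|,\qquad\|g\|_4\lesssim\|g\|^{\frac14}\|\nabla g\|^{\frac34},\qquad\|g\|_\infty+\|\nabla g\|_3\lesssim\|\nabla g\|^{\frac12}\|\nabla^2g\|^{\frac12},\\
\|g\|_\infty\lesssim\|g\|_4^{\frac25}\|\nabla^2g\|^{\frac35},\qquad\|\nabla^ig\|_{2j/i}\lesssim\|g\|_\infty^{1-\frac ij}\|\nabla^jg\|^{\frac ij}\quad(0<i<j).
\end{gathered}
\end{equation}
The last one implies the composition estimate $\|\nabla^jF(g)\|\leq C\|\nabla^jg\|$ for smooth $F,$ with $C$ depending on $F$ and on the range of $g.$ Recall also that $\|\nabla g\|^2=\|\dv g\|^2+\|\curl g\|^2$ for vector fields.

\begin{prop}\label{prop:local}
Fix $\ep>0.$ Let $(\rho_0-1,u_0,\cT_0-1)\in H^2$ with $\rho_0$ and $\cT_0$ bounded away from $0.$ For some $T>0$ depending only on the coefficients, on the $H^2$ norm and on those lower bounds, \eqref{NSF} has a unique solution with $\rho$ and $\cT$ bounded away from $0$ and
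$$\rho-1\in\cC([0,T];H^2),\qquad(u,\cT-1)\in\cC([0,T];H^2)\cap L^2_T(H^3).$$
\end{prop}
This is classical (see \cite{MN} for $H^3$ data, and \cite{VZ} for the $H^2$ setting in domains), and we just recall the scheme. Given $(\wt u,\wt\cT-1)$ in a ball of $L^\infty_T(H^2)\cap L^2_T(H^3),$ one solves the mass equation with velocity $\wt u.$ One then solves the linear equations with principal parts $\d_t-\rho^{-1}\cA$ and $\d_t-(\gamma-1)\kappa\rho^{-1}\Delta,$ the other terms being computed from $(\rho,\wt u,\wt\cT).$ These terms are bounded in $L^4_T(H^1),$ hence small in $L^2_T(H^1)$ for small $T.$ The resulting map preserves the ball and contracts in $L^\infty_T(L^2)\cap L^2_T(H^1).$

The next lemma is a form of the vanishing lemma of P.-L. Lions \cite{Lions84}.
\begin{lem}\label{lem:van}
Let $(g_n)$ be bounded in $H^1.$ If $g_n(\cdot+x_n)\rightharpoonup0$ for every sequence $(x_n),$ then $\|g_n\|_4\to0.$
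\end{lem}
Indeed, $\|g\|_4^4\lesssim\|g\|_{H^1}^2\sup_Q\|g\|^2_{L^4(Q)},$ where $Q$ runs over unit cubes, and Rellich's theorem applies.

We need two results on linear acoustics. The first follows from the inequality $\|e^{is\sqrt{-\Delta}}g\|_{L^4(\R^4)}\lesssim\|g\|_{\dot H^{1/2}}$ of \cite{Str}, Duhamel's formula and a change of time scale.
\begin{prop}\label{prop:str}
If $\ep\d_t\pi+\gamma\dv y=g_1$ and $\ep\d_ty+\nabla\pi=g_2$ on $I=[t_0,t_1],$ then
$$\|S_\alpha(\pi,\cQ y)\|_{L^4(I\times\R^3)}\leq C_\alpha\ep^{\frac14}\bigl(\|(\pi,y)(t_0)\|+\ep^{-1}\|(g_1,g_2)\|_{L^1(I;L^2)}\bigr).$$
\end{prop}

\begin{prop}\label{prop:rage}
Let $V_*-1\in H^2$ with $\inf V_*>0,$ and let $(\pi,y)\in L^\infty(\R_+;H^1)$ satisfy
$$\d_s\pi+\gamma\dv y=0,\qquad\d_sy+V_*\nabla\pi=0.$$
Then for all $\varphi\in L^2,$
$$\lim_{S\to\infty}\frac1S\int_0^S\bigl(|(\pi,\varphi)_{L^2}|^2+|(\dv y,\varphi)_{L^2}|^2\bigr)\,ds=0.$$
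\end{prop}
\begin{proof}
Let $L\triangleq-\gamma\dv(V_*\nabla\cdot)$ be the nonnegative self-adjoint operator with form domain $H^1.$ We claim that $L$ has no eigenvalue. Its kernel is clearly trivial. If $L\phi=\gamma\zeta\phi$ with $\zeta>0,$ then $\psi\triangleq\sqrt{V_*}\,\phi$ is in $H^1$ and satisfies
$$-\Delta\psi-W\psi=\zeta\psi\quad\hbox{with}\quad W\triangleq\zeta\Bigl(\frac1{V_*}-1\Bigr)-\frac{\Delta\sqrt{V_*}}{\sqrt{V_*}}\in L^2(\R^3).$$
The main theorem of \cite{KT} states that, in $\R^n,$ such an equation has no nonzero $H^1$ solution if $\zeta>0$ and $W\in L^{(n+1)/2}.$ As $n=3,$ the claim follows.

Now $\d_s^2\pi+L\pi=0.$ Since $|(\d_s\pi(0),\phi)_{L^2}|\lesssim\|y(0)\|\|L^{1/2}\phi\|$ for all $\phi\in H^1,$ we have $\d_s\pi(0)=L^{1/2}\pi_1$ for some $\pi_1\in H^1.$ Therefore
$$\pi(s)=\cos(sL^{1/2})\pi(0)+\sin(sL^{1/2})\pi_1.$$
By the spectral theorem, $(\pi,\varphi)_{L^2}$ and $(\d_s\pi,\varphi)_{L^2}$ are Fourier transforms of finite measures without atoms. Wiener's theorem gives the result.
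\end{proof}

Finally, the De Giorgi-Nash estimate will be used for Corollary \ref{cor} only. It follows from \cite[Chap. III, Thm. 10.1]{LSU}, applied in unit cylinders.
\begin{prop}\label{prop:holder}
Let $a$ be a bounded weak solution on $[0,T]\times\R^3$ of $\d_ta+v\cdot\nabla a=\dv(A\nabla a),$ with $0<c\leq A\leq c^{-1}.$ Then $\sup_t\|a(t)\|_{C^\beta}\leq C,$ where $\beta>0$ and $C$ depend only on $c$ and on bounds for $\|a\|_{L^\infty},$ $\|v\|_{L^\infty_T(L^6)}$ and $\|a(0)\|_{C^{1/2}}.$
\end{prop}

\section{The proof of global existence and convergence}\label{sec:proof}

We proceed in six steps. The first two establish the following conditional estimate. Step 3 deals with local compactness, Step 4 with the limit system and Step 5 with convergence in the whole space. We conclude in Step 6.

\begin{prop}\label{prop:unif}
For all $M\geq1$ there exist $M',$ $C$ and $\ep_0>0,$ independent of $T,$ with the following property. If $\ep\leq\ep_0$ and a strong solution on $[0,T]$ satisfies $\cD(0)\leq M$ and $N(T)\leq M,$ then
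$$\cD(T)\leq M',\qquad\tfrac12\leq P\leq2,\qquad\|\d_t\cT\|_{L^\infty_T(L^2)}\leq C,$$
and for all $0\leq t\leq t'\leq T,$
\begin{gather}
\int_t^T\|U\|_\infty^2\,d\tau+\sup_{[t,T]}\bigl(\|z\|_4+\|\ell\|_\infty\bigr)\leq C(1+t)^{-\frac14},\label{tail}\\
N(t')-N(t)\leq C\min\bigl((t'-t)^{\frac18},(1+t)^{-\frac14}\bigr).\label{modulus}
\end{gather}
\end{prop}

As $\cD$ is continuous, we may assume that $\cD(T)\leq M'$ and prove that $\cD(T)\leq C(M)$ for $\ep\leq\ep_0(M,M').$ It then suffices to take $M'=2\max(C(M),M).$

In Steps 1 and 2, the constants $c,$ $C$ and those hidden in $\lesssim$ depend only on $M$ and on the coefficients. The letter $\eta$ stands for any quantity $C(M,M')\sqrt\ep,$ and is thus as small as we please. The energy identities below are justified by mollification in the class of Proposition \ref{prop:local}. For \eqref{eq:b} one uses Friedrichs' commutator lemma, as $\nabla u\in L^1_T(L^\infty).$

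\subsubsection*{Step 1: Bounds for the nonlinear terms and the basic Lyapunov functional}
From \eqref{GN} and the definitions of $E$ and $H,$ we get
\begin{equation}\label{small}
\ep\|(p,u)\|_\infty+\ep\|\nabla(p,u)\|_3\leq\eta,\qquad\ep\|\nabla u\|_\infty+\ep\|\nabla^2u\|_3\leq\eta H^{\frac12}.
\end{equation}
In particular $\frac12\leq P\leq2$ and $c\leq\rho\leq C.$ If $\phi$ is any of $\rho,$ $V$ or $\log\rho,$ then $\phi$ is a smooth function of $(P,\cT).$ Hence
\begin{equation}\label{rho}
|\nabla\phi|\lesssim|z|+\ep|\nabla p|,\qquad\|\nabla^2\phi\|\lesssim\|\nabla z\|+\ep\|\nabla^2p\|,\qquad\|\nabla\phi\|_{H^1}\leq C(M,M').
\end{equation}
The nonlinear terms will be measured by
$$G\triangleq\|U\|_\infty\|\nabla U\|+\eta H^{\frac12}.$$
Note that $G\leq C(M,M')H^{\frac12},$ owing to \eqref{GN} and $\|\nabla U\|^2\leq\|U\|\|\nabla^2U\|.$ By \eqref{small} and \eqref{rho},
\begin{equation}\label{rhoG}
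\bigl\||\nabla\phi||\nabla U|\bigr\|+\bigl\||u||\nabla^2\phi|\bigr\|\lesssim G.
\end{equation}
Next, we have $|f|+|h|\lesssim|U||\nabla U|+e_1+e_2$ and $|\nabla r|\lesssim e_1,$ with
$$e_1\triangleq\ep|\nabla(p,u)||\nabla U|+\ep(|p|+\ep|\nabla u|)|\nabla^2u|,\qquad e_2\triangleq|r||\nabla\rho|.$$
H\"older's inequality and \eqref{small} give
$$\|e_1\|\leq\eta H^{\frac12},\qquad\|e_1\|_{6/5}\leq\eta(\|\nabla U\|+H^{\frac12}),\qquad\|r\|\leq\eta E^{\frac12}.$$
Since $\|e_2\|\leq\|r\|_6\|\nabla\rho\|_3$ and $\|e_2\|_{6/5}\leq\|r\|\|\nabla\rho\|_3,$ the function $e_2$ satisfies the same bounds as $e_1.$ Consequently, \eqref{sys} may be written
\begin{equation}\label{sys2}
\left\{\begin{aligned}
&\d_tp+\gamma\ep^{-1}X=F_1,\\
&\d_tw+\ep^{-1}V\nabla p+\mu V\curl\omega-V\nabla\sigma_1=F_2,\\
&\d_tz-kV\nabla\sigma_2=F_3,
\end{aligned}\right.\qquad\hbox{with}\quad\|(F_1,F_2,F_3)\|\lesssim G.
\end{equation}
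As $F_1=f-u\cdot\nabla p,$ we also get from \eqref{small} that
\begin{equation}\label{F1}
\ep\|\nabla F_1\|\lesssim\ep\|(p,u)\|_\infty\|\nabla^2U\|+\|e_1\|\leq\eta H^{\frac12}.
\end{equation}

Let $K\triangleq\frac{k+\nu}{k(\gamma-1)}\cdotp$ Then
\begin{equation}\label{form}
X\sigma_1+KkY\sigma_2=\bigl(\nu+(\gamma-1)k\bigr)X^2-2kXY+\frac{k+\nu}{\gamma-1}Y^2\geq c(X^2+Y^2),
\end{equation}
because the product of the two diagonal coefficients exceeds $k^2.$ We test the equations of \eqref{sys} with $p/\gamma,$ $w$ and $Kz.$ The singular terms cancel. Using the mass equation, \eqref{form}, $\curl z=0,$ and the $L^{6/5}$ bounds for $e_1$ and $e_2,$ we obtain
\begin{multline*}
\frac d{dt}\int\Bigl(\frac{p^2}\gamma+\rho|w|^2+K\rho|z|^2\Bigr)dx+c\|\nabla(w,z)\|^2\\
\leq C\|U\|_\infty\|U\|\|\nabla U\|+\eta(\|\nabla U\|^2+H).
\end{multline*}
The dissipation of $p$ comes from a cross term. Since
\begin{equation}\label{eq:u}
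\d_tu=V\cA u-\ep^{-1}V\nabla p-u\cdot\nabla u,
\end{equation}
we have
\begin{multline*}
\ep\frac d{dt}\int u\cdot\nabla p\,dx+\int V|\nabla p|^2dx=\ep\int(V\cA u-u\cdot\nabla u)\cdot\nabla p\,dx+\int(\gamma X-\ep F_1)\dv u\,dx\\
\leq C\|\nabla(w,z)\|^2+\eta(\|\nabla U\|^2+H).
\end{multline*}
Add a small multiple of this inequality to the previous one. As $\ep|\int u\cdot\nabla p\,dx|\leq\eta,$ we get a functional $\cL_0$ with $c\|U\|^2-\eta\leq\cL_0\leq C\|U\|^2+\eta$ and
$$\frac d{dt}\cL_0+c\|\nabla U\|^2\leq C\|U\|_\infty^2\|U\|^2+\eta H.$$
Recall that $\int_0^T\|U\|^2_\infty\,dt\leq M$ and $\int_0^TH\,dt\leq M'.$ Gronwall's lemma thus yields
\begin{equation}\label{level0}
\sup_{[0,T]}\|U\|^2+\int_0^T\|\nabla U\|^2\,dt\leq C.
\end{equation}
Together with $\|z\|_4\leq M,$ \eqref{small}, \eqref{rho} and \eqref{rhoG}, this gives, with constants independent of $M',$
\begin{equation}\label{mom}
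\|(z,\nabla\rho)\|_3\leq C,\quad\|\nabla m\|\lesssim\|\nabla u\|,\quad\|\nabla^2m-\rho\nabla^2u\|+\|\dv(m\otimes u)\|\lesssim G.
\end{equation}

\subsubsection*{Step 2: Decay estimates for the derivatives}
We build a functional equivalent to $E$ out of four pieces.

\smallbreak\noindent\emph{The potential part.} By \eqref{sys2}, the singular terms cancel in the time derivative of
$$\cL_1\triangleq\int\Bigl(\frac V\gamma|\nabla p|^2+X^2+KY^2\Bigr)dx.$$
More precisely,
\begin{multline*}
\frac12\frac d{dt}\cL_1+\int V(\nabla X\cdot\nabla\sigma_1+Kk\nabla Y\cdot\nabla\sigma_2)\,dx=\frac1{2\gamma}\int\d_tV|\nabla p|^2dx\\
-\frac1\gamma\int F_1\dv(V\nabla p)\,dx-\mu\int X\nabla V\cdot\curl\omega\,dx-\int(\nabla X\cdot F_2+K\nabla Y\cdot F_3)\,dx.
\end{multline*}
Since $\d_tV=V\dv u-u\cdot\nabla V,$ an integration by parts gives
$$\int\d_tV|\nabla p|^2dx=-2\int\bigl(u\cdot\nabla V\,|\nabla p|^2+V(u\cdot\nabla\nabla p)\cdot\nabla p\bigr)\,dx.$$
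Hence \eqref{rhoG}, \eqref{sys2} and \eqref{form} imply that
\begin{equation}\label{L1}
\frac d{dt}\cL_1+c\|\nabla(X,Y)\|^2\lesssim G(H^{\frac12}+G).
\end{equation}

\noindent\emph{The vortical part.} The pressure is absent from the equation for $\curl m,$ and
$$\frac12\frac d{dt}\|\curl m\|^2=-\int\bigl(\mu\curl\omega+\dv(m\otimes u)\bigr)\cdot\curl\curl m\,dx.$$
By \eqref{mom}, we have $\|\curl\curl m-\rho\curl\omega\|\lesssim G.$ So $\cL_2\triangleq\cL_1+\|\curl m\|^2$ satisfies
\begin{equation}\label{L2}
\frac d{dt}\cL_2+c\|\nabla^2(w,z)\|^2\lesssim G(H^{\frac12}+G).
\end{equation}
We claim that
\begin{equation}\label{equiv}
c\|\nabla U\|^2\leq\cL_2\leq C\|\nabla U\|^2.
\end{equation}
The upper bound follows from \eqref{mom}. For the lower one, we use $\rho\omega=\curl m-\nabla\rho\times u$ to write
$$\|\nabla u\|\lesssim\|(X,Y,\curl m)\|+\|z\|_4\|u\|^{\frac14}\|\nabla u\|^{\frac34}+\eta\|\nabla u\|.$$
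Young's inequality and \eqref{level0} give $\|\nabla u\|\lesssim\cL_2^{1/2}+\|z\|_4^4.$ Finally, we have $\|z\|_4^4\leq M^2\|z\|_3\|z\|_6\lesssim\|Y\|,$ which proves \eqref{equiv}.

\smallbreak\noindent\emph{The pressure.} At frequencies above $1/\ep,$ the damped unknown is the density, whereas at lower frequencies it is the pressure. We therefore introduce
$$b\triangleq\Delta(\log\rho+S_\ep\ell)=\ep\Delta p-(\Id-S_\ep)\Delta\ell+b',\qquad b'\triangleq\Delta\log P-\ep\Delta p.$$
By \eqref{small} and the composition estimate,
\begin{equation}\label{b}
\|b'\|\leq\eta\,\ep\|\Delta p\|,\qquad\|(\Id-S_\ep)\Delta\ell\|\lesssim\min(\|\nabla z\|,\ep\|\nabla^2z\|).
\end{equation}
In particular $\|b\|\lesssim\ep\|(\Delta p,\nabla^2z)\|$ and $\|b\|\leq C(M,M').$ Applying $\Delta$ to $D_t\log\rho+\dv u=0,$ we find
\begin{equation}\label{eq:b}
D_tb+\Delta\dv u=S_\ep\Delta\d_t\ell+F_4
\end{equation}
with $F_4\triangleq u\cdot\nabla S_\ep\Delta\ell-2\nabla u:\nabla^2\log\rho-\Delta u\cdot\nabla\log\rho.$ From \eqref{small} and \eqref{rho}, we get
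$$\ep\|F_4\|\leq\eta H^{\frac12}\quad\hbox{and}\quad\Bigl|\int b^2\dv u\,dx\Bigr|\leq\eta H.$$
Moreover, by \eqref{mom} and \eqref{sys2},
$$\ep\|S_\ep\Delta\d_t\ell\|\lesssim\|\nabla\d_t\ell\|\lesssim\|\d_tz\|+\|z\|_3\|\d_t\cT\|_6\lesssim\|\d_tz\|\lesssim\|\nabla^2(w,z)\|+G.$$
Integrating by parts in the term containing $\ell,$ and using \eqref{b} for $b',$ we also have
$$\Bigl|\int(b-\ep\Delta p)\Delta\dv u\,dx\Bigr|\leq C\|\nabla^2(w,z)\|^2+\eta H.$$
Testing \eqref{eq:b} with $b$ thus gives
\begin{multline}\label{bb}
\frac12\frac d{dt}\|b\|^2+\ep\int\Delta p\,\Delta\dv u\,dx\\
\leq C\bigl(\|\Delta p\|+\|\nabla^2(w,z)\|\bigr)\bigl(\|\nabla^2(w,z)\|+G\bigr)+\eta H.
\end{multline}
On the other hand, the momentum equation and \eqref{sys2} yield
\begin{multline}\label{cross}
\ep\frac d{dt}\int\dv m\,\Delta p\,dx+\|\Delta p\|^2-\nu\ep\int\Delta p\,\Delta\dv u\,dx\\
=\int\nabla\dv m\cdot\nabla(\gamma X-\ep F_1)\,dx-\ep\int\Delta p\,\dv\dv(m\otimes u)\,dx.
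\end{multline}
Here $\|\nabla^2m\|\lesssim\|\nabla^2u\|+G$ by \eqref{mom}, and
$$\ep\|\nabla^2(m\otimes u)\|\lesssim\ep\|u\|_\infty\|\nabla^2(m,u)\|+\ep\|\nabla u\|_\infty\|\nabla m\|\leq\eta H^{\frac12}.$$
When we add $\nu$ times \eqref{bb} to \eqref{cross}, the terms with three derivatives of $u$ cancel. Set $\cL_3\triangleq\frac\nu2\|b\|^2+\ep\int\dv m\,\Delta p\,dx.$ Using \eqref{F1}, we arrive at
\begin{equation}\label{L3}
\frac d{dt}\cL_3+\frac12\|\Delta p\|^2\leq C\|\nabla^2(w,z)\|^2+CG^2+\eta H.
\end{equation}
Furthermore, \eqref{b} and \eqref{mom} show that $c\ep^2\|\Delta p\|^2-C\|\nabla U\|^2\leq\cL_3\leq CE.$

\smallbreak\noindent\emph{Parabolic smoothing for $u.$} Let $y\triangleq\cA u,$ so that $\|\nabla^jy\|$ is equivalent to $\|\nabla^{j+2}u\|.$ We have
$$\frac12\frac d{dt}\|y\|^2=-\int(\mu\curl\d_tu\cdot\curl y+\nu\dv\d_tu\,\dv y)\,dx.$$
Insert \eqref{eq:u}. The term $Vy$ provides the dissipation, up to a commutator involving $|\nabla V||y|.$ By \eqref{small}, \eqref{rho} and \eqref{rhoG},
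$$\ep\|\nabla V\|_6\|y\|_3+\ep\|\nabla(u\cdot\nabla u)\|\leq\eta H^{\frac12},\qquad\|\nabla(V\nabla p)\|\lesssim\|\Delta p\|+G.$$
Therefore
\begin{equation}\label{L4}
\ep^2\frac d{dt}\|\cA u\|^2+c\ep^2\|\nabla^3u\|^2\leq C\|\Delta p\|^2+CG^2+\eta H.
\end{equation}

\noindent\emph{The time-weighted estimate.} Set $\cL\triangleq\cL_2+\delta\cL_3+\delta^2\ep^2\|\cA u\|^2$ with $\delta=\delta(M)$ small enough. By \eqref{equiv}, we have $cE\leq\cL\leq CE.$ Combining \eqref{L2}, \eqref{L3} and \eqref{L4}, then using Young's inequality and absorbing $\eta H,$ we get
$$\frac d{dt}\cL+cH\leq C\|U\|_\infty^2\cL.$$
Multiply by $1+t.$ As $E\lesssim\|\nabla U\|^2+\ep^2H,$ Inequality \eqref{level0} gives $\int_0^T\cL\,dt\leq C+\eta.$ Hence, by Gronwall's lemma,
$$\sup_{[0,T]}(1+t)E+\int_0^T(1+t)H\,dt\leq C.$$
With \eqref{level0}, this proves that $\cD(T)\leq C(M).$

The bound on $\d_t\cT$ follows from \eqref{eq:T}. Next, by \eqref{GN},
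$$\int_t^{t'}\|U\|^2_\infty\,d\tau\lesssim\Bigl(\int_t^{t'}\|\nabla U\|^2d\tau\Bigr)^{\frac12}\Bigl(\int_t^{t'}H\,d\tau\Bigr)^{\frac12}\lesssim\min\bigl((t'-t)^{\frac12},(1+t)^{-\frac12}\bigr),$$
and $\|z(t)\|_4+\|\cT(t)-1\|_\infty\lesssim(1+t)^{-1/4}.$ This gives \eqref{tail}. Finally, interpolating between $\|\cT(t')-\cT(t)\|\lesssim t'-t$ and $\|\nabla^2\cT\|\leq C$ shows that
$$\|\cT(t')-\cT(t)\|_\infty\lesssim(t'-t)^{\frac14},\qquad\|z(t')-z(t)\|_4\lesssim(t'-t)^{\frac18},$$
whence \eqref{modulus}. Proposition \ref{prop:unif} is proved.\qed

\medbreak
Note that on bounded time intervals, Proposition \ref{prop:unif} controls all the quantities occurring in Proposition \ref{prop:local}. So, \emph{for $\ep\leq\ep_0$ and $\cD(0)\leq M,$ the solution can be continued as long as $N\leq M.$}

\subsubsection*{Step 3: Local compactness}
Fix $T<\infty.$ A sequence of strong solutions on $[0,T]$ with Mach numbers $\ep_n\to0$ is called \emph{admissible} if $\cD^n(T)+\|\ell^n\|_{L^\infty_T(L^\infty)}+\|\cT^n_0-1\|$ is bounded. Then $N^n(T)$ is bounded too, and the previous steps give for large $n$:
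\begin{itemize}
\item $\cT^n-1$ is bounded in $L^\infty_T(H^2)\cap L^2_T(H^3),$ $\d_t\cT^n$ is bounded in $L^\infty_T(L^2),$ and $V^n-\cT^n\to0$ uniformly;
\item $(p^n,w^n,m^n)$ is bounded in $L^\infty_T(H^1)\cap L^2_T(H^2),$ and
\begin{equation}\label{Pm}
\d_t\cP m^n=\cP\bigl(\mu\Delta u^n-\dv(m^n\otimes u^n)\bigr)\quad\hbox{is bounded in }L^2_T(L^2);
\end{equation}
\item for some $F^n$ and $\wt F^n$ bounded in $L^2_T(L^2),$ we have
\begin{equation}\label{ac}
\ep_n\d_tp^n+\gamma\dv w^n=\ep_nF^n,\qquad\ep_n\d_tw^n+V^n\nabla p^n=\ep_n\wt F^n.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:loc}
For any admissible sequence, there exist a subsequence and a solution $(\cT,v)\in\cX_T$ of \eqref{LM2} such that $\cT^n\to\cT$ in $\cC([0,T];L^\infty_{loc}),$ $\cP m^n\to\cP(v/\cT)$ in $\cC([0,T];L^2_{loc}),$ and $(p^n,w^n)(t)\rightharpoonup(0,v(t))$ in $H^1$ for a.e. $t.$
\end{lem}
\begin{proof}
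By Ascoli's theorem, we may assume that $\cT^n\to\cT$ and $\cP m^n\to\bar m$ in the stated topologies. The limit $\cT$ is bounded away from $0,$ and $\cT(t)-1\in H^2$ for all $t.$ Set $\rho=1/\cT.$ Fix $\varphi\in\cC^\infty_c(\R^3)$ and let
$$g_n(t)\triangleq|(p^n(t),\varphi)_{L^2}|^2+|(\dv w^n(t),\varphi)_{L^2}|^2\leq C.$$
We claim that $g_n\to0$ in $L^1(0,T).$ Otherwise, $\int_0^Tg_n\,dt\geq2cT$ along a subsequence, for some $c>0.$ As in Riesz's rising sun lemma, let $t_n$ minimize $t\mapsto\int_0^t(g_n-c)\,d\tau$ on $[0,T].$ Then
\begin{equation}\label{sun}
\int_{t_n}^tg_n\,d\tau\geq c(t-t_n)\quad\hbox{for all }\ t\in[t_n,T].
\end{equation}
In addition $\int_{t_n}^T(g_n-c)\,d\tau\geq cT,$ so that $T-t_n\geq cT/C.$ We may assume that $t_n\to t_*.$

Consider the functions $s\mapsto(p^n,w^n)(t_n+\ep_ns).$ They are defined on intervals exhausting $\R_+$ and are bounded in $L^\infty(H^1).$ In the variable $s,$ the right-hand sides of \eqref{ac} are $O(\sqrt{\ep_n})$ in $L^2(L^2).$ Hence a subsequence converges in $\cC([0,S];L^2_{loc})$ for all $S.$ The limit $(\pi,y)\in L^\infty(\R_+;H^1)$ solves the system of Proposition \ref{prop:rage} with $V_*=\cT(t_*).$ By \eqref{sun}, the averages in that proposition are at least $c$ for every $S,$ a contradiction.

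Let $\varphi$ run over a countable set that is dense in $L^2,$ and extract diagonally. We get $p^n(t)\rightharpoonup0$ and $\dv w^n(t)\rightharpoonup0$ for a.e. $t.$ For every $t,$ the Lax-Milgram lemma provides a unique divergence free $v(t)\in L^2$ with $\cP(\rho v)(t)=\bar m(t).$ For a.e. $t,$ any weak limit point $\wt w$ of $w^n(t)$ is divergence free and satisfies
$$\bar m(t)=\cP\bigl(\rho(\wt w+k\nabla\cT)\bigr)=\cP(\rho\wt w),$$
because $\rho\nabla\cT$ is a gradient. So $w^n(t)\rightharpoonup v(t)$ in $H^1.$

By Rellich's theorem and dominated convergence, $u^n\to v+k\nabla\cT$ in $L^2_T(L^2_{loc}).$ We may thus pass to the limit in the mass equation and in \eqref{Pm}, and get \eqref{LM}. The uniform bounds give $(v,\nabla\ell)\in L^\infty_T(H^1)\cap L^2_T(H^2).$ Finally, the definition of $v$ implies that
$$\|v(t')-v(t)\|\lesssim\|\bar m(t')-\bar m(t)\|+\|(\rho(t')-\rho(t))v(t)\|.$$
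We have $\d_t\bar m\in L^2_T(L^2),$ $\d_t\rho\in L^\infty_T(L^2),$ $\rho\in\cC([0,T];L^\infty)$ and $v\in L^2_T(L^\infty).$ Hence $v\in\cC([0,T];L^2)$ and $\d_tv\in L^2_T(L^2).$ As $\d_t\ell\in L^2_T(H^1)$ by \eqref{LM2}, we conclude that $(\cT,v)\in\cX_T.$
\end{proof}

\subsubsection*{Step 4: The limit system}
We first prove uniqueness in $\cX_T.$ Given two solutions, let $\delta$ denote differences and set
$$J\triangleq\|\delta\ell\|_{H^1}+\|\delta v\|,\qquad A\triangleq1+\sum_{i=1,2}\bigl(\|(v_i,\nabla\ell_i)\|_{H^2}+\|\d_tv_i\|\bigr)\in L^2(0,T).$$
Then $\|\delta\rho\|_3+\|\delta u\|+\|\delta(\rho u)\|\lesssim J$ and
$$\d_t\delta\ell-k\cT_1\Delta\delta\ell=-v_1\cdot\nabla\delta\ell-\delta v\cdot\nabla\ell_2+k\,\delta\cT\Delta\ell_2,$$
$$\rho_1(\d_t+u_1\cdot\nabla)\delta v-\mu\Delta\delta v+\nabla\delta\Pi=-\delta\rho\,\d_tv_2-\delta(\rho u)\cdot\nabla v_2-k\sum_j\d_j\delta(u^j\nabla\ell).$$
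The first right-hand side is bounded by $CAJ$ in $L^2,$ and the second one by $CAJ$ in $\dot H^{-1}$ (use $L^{6/5}\hookrightarrow\dot H^{-1}$). Testing with $\delta\ell-\Delta\delta\ell$ and $\delta v,$ we get
$$\frac d{dt}\bigl(\|\delta\ell\|^2_{H^1}+\|\sqrt{\rho_1}\,\delta v\|^2\bigr)\lesssim A^2J^2,$$
and uniqueness follows.

For existence, solve \eqref{NSF} with data $p_0^\ep=0,$ $u_0^\ep=S_\ep(v_0+k\nabla\cT_0)$ and $\cT_0^\ep=\cT_0.$ We have $\cD(0)\leq M$ and $N(0)\leq M-1$ for some $M$ depending only on $\|(v_0,\nabla\ell_0)\|_{H^1}+\|\ell_0\|_\infty.$ By \eqref{modulus}, these solutions exist and satisfy $N\leq M$ on an interval $[0,T_0(M)]$ independent of $\ep.$ Lemma \ref{lem:loc} provides a solution of \eqref{LM2} in $\cX_{T_0}$ with data $(\cT_0,v_0).$

Next, $a\triangleq\rho-1$ satisfies
\begin{equation}\label{eq:a}
\d_ta+v\cdot\nabla a=k\dv(\cT\nabla a).
\end{equation}
By the maximum principle, $\|\ell(t)\|_\infty\leq\|\ell_0\|_\infty.$ Consequently, setting $W\triangleq(v,\nabla\ell),$
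\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|W(t)\|_{H^1}=\infty.
\end{equation}

Let $\bar N$ be defined by \eqref{def:N} with $U=(0,v,k\nabla\cT).$ It is finite on $[0,T^*).$ The following lemma is the counterpart of a known property of the incompressible Navier-Stokes equations \cite{GIP}.
\begin{lem}\label{lem:glob}
If $T^*=+\infty,$ then $\bar N(+\infty)<\infty.$
\end{lem}
\begin{proof}
Unless otherwise stated, the constants depend only on $k$ and $\|\ell_0\|_\infty.$ We start with Nash's argument \cite{Nash}. As $\dv v=0,$ Equation \eqref{eq:a} gives
$$\frac d{dt}\|a\|_q^q+c\bigl\|\nabla|a|^{q/2}\bigr\|^2\leq0\quad\hbox{for all }\ q\geq2.$$
Applying the inequality $\|g\|^{10/3}\lesssim\|\nabla g\|^2\|g\|_1^{4/3}$ to $g=|a|^{q/2},$ we infer that $\|a(t+\tau)\|_q\leq(C\tau^{-3/2})^{1/q}\|a(t)\|_{q/2}$ for $q\geq4.$ Iterating with $q=2^j$ and time steps $2^{1-j}t,$ $j\geq2,$ yields $\|a(t)\|_\infty\lesssim t^{-3/4}\|a_0\|.$ So $\|\ell(t)\|_\infty\to0.$

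Now test \eqref{LM2} with $-\Delta\ell$ and $v.$ With summation over repeated indices,
\begin{align*}
\frac12\frac d{dt}\|\nabla\ell\|^2+k\int\cT|\Delta\ell|^2dx&=-\int\d_jv^i\,\d_i\ell\,\d_j\ell\,dx,\\
\frac12\frac d{dt}\|\sqrt\rho\,v\|^2+\mu\|\nabla v\|^2&=-k\int\ell\,\d_iv^j\,\d_jv^i\,dx+k^2\int\cT\d_jv^i\,\d_i\ell\,\d_j\ell\,dx.
\end{align*}
Since $\|\nabla\ell\|_4^2\lesssim\|\ell\|_\infty\|\Delta\ell\|,$ we deduce that
\begin{equation}\label{l1}
\frac d{dt}\|\nabla\ell\|^2+c\|\Delta\ell\|^2\leq C\|\nabla v\|^2,
\end{equation}
and that, for some constant $C_0,$
\begin{equation}\label{en}
\frac d{dt}\bigl(\|\sqrt\rho\,v\|^2+\|\nabla\ell\|^2\bigr)+\mu\|\nabla v\|^2+c\|\Delta\ell\|^2\leq0\quad\hbox{whenever }\ \mu\geq C_0\|\ell(t)\|_\infty.
\end{equation}
That condition is met for large $t.$ Hence $W\in L^\infty(\R_+;L^2)$ and $\nabla W\in L^2(\R_+;L^2).$

The nonlinear terms $\rho u\cdot\nabla v$ and $k\d_j(u^j\nabla\ell)$ are bounded in $L^2$ by $C\|W\|_\infty\|\nabla W\|.$ Test the second equation of \eqref{LM2} with $\d_tv,$ and apply $\cP$ to it in order to bound $\mu\Delta v.$ This gives
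\begin{equation}\label{v2}
\mu\frac d{dt}\|\nabla v\|^2+c\mu^2\|\nabla^2v\|^2\leq C\|\nabla W\|^3\|\nabla^2W\|.
\end{equation}
Similarly, $\|\nabla(v\cdot\nabla\ell)\|\lesssim\|\nabla v\|\|\Delta\ell\|^{\frac12}\|\nabla^3\ell\|^{\frac12}$ implies that
\begin{equation}\label{l2}
\frac d{dt}\|\Delta\ell\|^2+c\|\nabla^3\ell\|^2\leq C\|\nabla v\|^4\|\Delta\ell\|^2+C\|\Delta\ell\,\nabla\ell\|^2.
\end{equation}
The last term is bounded by $C\|\Delta\ell\|^3\|\nabla^3\ell\|.$ So, with constants now depending on $\mu,$ the function $Z\triangleq\mu\|\nabla v\|^2+\|\Delta\ell\|^2$ satisfies
$$Z'+c\|\nabla^2W\|^2\leq CZ^3.$$
As $Z\in L^1(\R_+),$ there exists $t_1$ with $Z(t_1)\leq1$ and $2C\int_{t_1}^\infty Z\,dt<\log2.$ Gronwall's lemma and a continuity argument give $Z\leq2$ on $[t_1,\infty).$ Then $\nabla^2W\in L^2(\R_+;L^2),$ and \eqref{GN} completes the proof.
\end{proof}

\subsubsection*{Step 5: Convergence in the whole space}
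\begin{lem}\label{lem:conv}
Consider an admissible sequence on $[0,T]$ whose data satisfy \eqref{data2}. Then $T<T^*$ and
$$\|\cT^n-\cT\|_{L^\infty_T(W^{1,4})}+\|(p^n,w^n-v,z^n-z)\|_{L^2_T(L^\infty)}\to0.$$
In particular, $N^n(T)\to\bar N(T).$
\end{lem}
\begin{proof}
It suffices to prove the convergence along a subsequence of any given subsequence. The solution provided by Lemma \ref{lem:loc} has data $(\cT_0,v_0).$ By Step 4, it is the restriction of the maximal solution, and $T<T^*.$

\smallbreak\noindent\emph{The slow variables.} Let $|x_n|\to\infty.$ The solutions translated by $x_n$ form an admissible sequence. By \eqref{data2}, any limit of it in the sense of Lemma \ref{lem:loc} has data $(1,0),$ and so equals $(1,0)$ by uniqueness. Besides, $(\cT-1,\cP(\rho v))$ belongs to $\cC([0,T];L^2).$ Distinguishing bounded and unbounded translations, we conclude that for all sequences $(t_n)$ in $[0,T]$ and $(x_n)$ in $\R^3,$
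$$\bigl(\cT^n-\cT,\ \cP m^n-\cP(\rho v)\bigr)(t_n,\cdot+x_n)\rightharpoonup0.$$
Lemma \ref{lem:van}, applied to these functions and to $\nabla(\cT^n-\cT),$ gives
\begin{equation}\label{slow}
\|\cT^n-\cT\|_{L^\infty_T(W^{1,4})}+\|\cP m^n-\cP(\rho v)\|_{L^\infty_T(L^4)}\to0.
\end{equation}
In particular, $V^n\to\cT$ uniformly on $[0,T]\times\R^3.$

\smallbreak\noindent\emph{The acoustic variables.} Let $\psi$ be smooth, with $\psi=0$ for $|x|\leq1$ and $\psi=1$ for $|x|\geq2.$ For $R\geq1,$ set $\psi_R\triangleq\psi(\cdot/R)$ and
$$\delta_R\triangleq R^{-1}+\sup_{t\leq T,\ |x|\geq R}|\cT-1|.$$
Then $\delta_R\to0$ as $R\to\infty,$ because $\cT-1\in\cC([0,T];H^2).$ By \eqref{ac}, the pair $(\pi,y)\triangleq\psi_R(p^n,w^n)$ solves the system of Proposition \ref{prop:str} with
$$g_1=\gamma w^n\cdot\nabla\psi_R+\ep_n\psi_RF^n,\qquad g_2=p^n\nabla\psi_R+\psi_R(1-V^n)\nabla p^n+\ep_n\psi_R\wt F^n.$$
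For large $n,$ we have $\|(g_1,g_2)\|\lesssim\delta_R+\ep_n\|(F^n,\wt F^n)\|.$ Hence on any interval $I\subset[0,T]$ of length at most $\ep_n/\delta_R,$
$$\|S_\alpha(\pi,\cQ y)\|^4_{L^4(I\times\R^3)}\leq C_\alpha\ep_n,$$
with $C_\alpha$ independent of $R$ and $n.$ We cover $[0,T]$ by at most $1+T\delta_R/\ep_n$ such intervals. Using also $\|(\Id-S_\alpha)g\|_4\lesssim\alpha^{1/4}\|g\|_{H^1},$ we obtain
$$\limsup_n\|(\psi_Rp^n,\cQ(\psi_Rw^n))\|_{L^4_T(L^4)}\leq C_\alpha\delta_R^{\frac14}+C\alpha^{\frac14}.$$
On the other hand, $(1-\psi_R)(p^n,w^n-v)\to0$ in $L^4_T(L^4),$ by Lemma \ref{lem:loc}, Rellich's theorem and dominated convergence. As $\cQ v=0,$ we may write
$$\cQ w^n=\cQ(\psi_Rw^n)+\cQ\bigl((1-\psi_R)(w^n-v)\bigr)-\cQ(\psi_Rv).$$
Letting $n\to\infty,$ then $R\to\infty,$ then $\alpha\to0,$ we conclude that
\begin{equation}\label{fast}
(p^n,\cQ w^n)\to0\quad\hbox{in }\ L^4_T(L^4).
\end{equation}

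\noindent\emph{The effective velocity.} After extraction, $\|\cQ w^n(t)\|_4\to0$ for a.e. $t.$ Fix such a $t$ and set $d^n\triangleq w^n(t)-v(t),$ which is bounded in $H^1.$ Since $\cP(\rho z)=0,$ we have
$$\cP(\rho d^n)=\cP m^n-\cP(\rho v)-\cP\bigl((\rho^n-\rho)u^n+\rho(z^n-z)\bigr),$$
which tends to $0$ in $L^4$ by \eqref{slow}. Let $d$ be a weak limit point of $d^n(\cdot+x_n)$ for some sequence $(x_n).$ We may assume that $\rho(t,\cdot+x_n)$ converges locally uniformly to some $\rho_\infty\geq c>0.$ Then $\cQ d=0$ and $\cP(\rho_\infty d)=0,$ whence $\int\rho_\infty|d|^2dx=0.$ So $\|d^n\|_4\to0$ by Lemma \ref{lem:van}.

Thus $(p^n,w^n-v,z^n-z)$ tends to $0$ in $L^4_T(L^4).$ It is bounded in $L^2_T(H^2),$ and therefore tends to $0$ in $L^2_T(L^\infty)$ by \eqref{GN}.
\end{proof}

\subsubsection*{Step 6: End of the proof of Theorem \ref{thm:main}}
The statement on \eqref{LM2} was proved in Step 4, and the converse assertion is part of Lemma \ref{lem:conv}.

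Let $T$ be as in the theorem. By Lemma \ref{lem:glob}, $\bar N(T)$ is finite, even if $T=+\infty.$ Choose $M\geq\bar N(T)+2$ such that $\cD^\ep(0)\leq M$ for all $\ep.$ By \eqref{data1}, \eqref{data2} and interpolation, for small $\ep$ the functions $\rho_0^\ep$ and $\cT_0^\ep$ are bounded away from $0,$ and $N^\ep(0)\leq M-1.$

Let $T_\ep$ be the supremum of the times $t<T$ such that the solution exists on $[0,t]$ and $N^\ep(t)\leq M.$ For small $\ep,$ Proposition \ref{prop:unif} applies on $[0,T_\ep),$ and the solution extends beyond $T_\ep$ if $T_\ep$ is finite. So either $T_\ep=T$ or $N^\ep(T_\ep)=M.$

Suppose that the second case occurs along a sequence $\ep_n\to0.$ We may assume that $T_{\ep_n}\to T_\infty\in[0,T],$ and $T_\infty>0$ by \eqref{modulus}. For any finite $T'<T_\infty,$ the sequence is admissible on $[0,T'].$ Lemma \ref{lem:conv} and \eqref{modulus} yield
$$M=\lim_nN^{\ep_n}(T_{\ep_n})\leq\bar N(T')+C\min\bigl((T_\infty-T')^{\frac18},(1+T')^{-\frac14}\bigr).$$
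Letting $T'\to T_\infty$ gives $M\leq\bar N(T),$ whether $T_\infty$ is finite or not. This contradicts our choice of $M.$

Hence $T_\ep=T$ for small $\ep,$ and \eqref{bound} follows from Proposition \ref{prop:unif}. If $T$ is finite, \eqref{conv} is given by Lemma \ref{lem:conv}. If $T=+\infty,$ we use that lemma on $[0,t]$ and, on $[t,\infty),$ Inequality \eqref{tail}, which the limit solution inherits. Letting $t\to\infty$ completes the proof.\qed

\bigbreak
\noindent\emph{Proof of Corollary \ref{cor}.} We have to show that $T^*=+\infty.$ We first claim that if, for some $T<T^*,$
\begin{equation}\label{hypv}
\sup_{[0,T]}\|\nabla v\|\leq B\quad\hbox{and}\quad\int_0^T\|\nabla v\|^2dt\leq1,
\end{equation}
then, for some $C_1$ depending only on $B,$ $k$ and $\cT_0,$
\begin{equation}\label{slave}
\sup_{[0,T]}\|\nabla\ell\|^2_{H^1}+\int_0^T\|\nabla^2\ell\|^2_{H^1}dt\leq C_1.
\end{equation}
Indeed, \eqref{l1} bounds $\nabla\ell$ in $L^\infty_T(L^2)$ and $\Delta\ell$ in $L^2_T(L^2).$ Proposition \ref{prop:holder}, applied to \eqref{eq:a}, bounds $\ell$ in $L^\infty_T(C^\beta).$ Hence, by \eqref{GN},
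$$\|\Delta\ell\,\nabla\ell\|\leq\|\nabla S_\alpha\ell\|_\infty\|\Delta\ell\|+\|\nabla(\Id-S_\alpha)\ell\|_6\|\Delta\ell\|_3\lesssim\alpha^{-1}\|\Delta\ell\|+\alpha^{\frac{2\beta}3}\|\nabla^3\ell\|.$$
For small $\alpha,$ Inequality \eqref{l2} becomes $\frac d{dt}\|\Delta\ell\|^2+c\|\nabla^3\ell\|^2\leq C\|\Delta\ell\|^2,$ and \eqref{slave} follows by integration.

In case (a), we have $v_0=0.$ By uniqueness, $v(t,Ox)=Ov(t,x)$ for every orthogonal matrix $O.$ Such a field is a gradient. Being divergence free and in $L^2,$ it vanishes. So \eqref{hypv} holds for all $T<T^*,$ and \eqref{slave} and \eqref{crit} give $T^*=+\infty.$

In case (b), take $\mu\geq\max(1,C_0\|\ell_0\|_\infty),$ so that \eqref{en} holds from the initial time. Then $\|v\|^2$ and $\mu\int_0^{T^*}\|\nabla v\|^2dt$ are bounded in terms of the data and $k.$ The second condition in \eqref{hypv} is thus satisfied for large $\mu.$ Set $B^2\triangleq\|\nabla v_0\|^2+1.$ By \eqref{v2} and Young's inequality,
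$$\mu\frac d{dt}\|\nabla v\|^2\leq C\bigl(\|\nabla W\|^6+\|\nabla^3\ell\|^2\bigr).$$
As long as $\|\nabla v\|\leq B,$ Inequality \eqref{slave} therefore gives $\|\nabla v(t)\|^2\leq\|\nabla v_0\|^2+C_2/\mu,$ with $C_2$ independent of $\mu$ and $t.$ If $\mu>C_2,$ a continuity argument shows that \eqref{hypv} holds for all $T<T^*.$ We conclude again by \eqref{crit}.\qed

\bigbreak
We close with a word on the role of our assumptions. The perfect gas law makes the constraint $\dv u=k\Delta\cT$ linear, which is why the singular part of \eqref{sys} is skew-symmetric. The dimension matters in two places. The quantity $N$ is strictly weaker than $\cD,$ which leaves room for compactness. Also, the potential in Proposition \ref{prop:rage} lies in $L^2(\R^3),$ and this is the endpoint exponent in \cite{KT}. General pressure laws and the two-dimensional case are not covered by our proof.

\begin{thebibliography}{99}

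\bibitem{A} T. Alazard, Low Mach number limit of the full Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} {\bf 180} (2006), 1--73.

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations d'ondes quasilin\'eaires et estimations de Strichartz, \emph{Amer. J. Math.} {\bf 121} (1999), 1337--1377.

\bibitem{BdV} H. Beir\~ao da Veiga, Diffusion on viscous fluids. Existence and asymptotic properties of solutions, \emph{Ann. Scuola Norm. Sup. Pisa} {\bf 10} (1983), 341--355.

\bibitem{BGZ} D. Bresch, V. Giovangigli and E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part I. Well posedness for zero Mach number systems, \emph{J. Math. Pures Appl.} {\bf 104} (2015), 762--800.

\bibitem{D1} R. Danchin, Global existence in critical spaces for flows of compressible viscous and heat-conductive gases, \emph{Arch. Ration. Mech. Anal.} {\bf 160} (2001), 1--39.

\bibitem{D2} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier-Stokes equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 35} (2002), 27--75.

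\bibitem{DH} R. Danchin and L. He, The incompressible limit in $L^p$ type critical spaces, \emph{Math. Ann.} {\bf 366} (2016), 1365--1402.

\bibitem{DL} R. Danchin and X. Liao, On the well-posedness of the full low Mach number limit system in general critical Besov spaces, \emph{Commun. Contemp. Math.} {\bf 14} (2012), 1250022.

\bibitem{DX} R. Danchin and J. Xu, Optimal decay estimates in the critical $L^p$ framework for flows of compressible viscous and heat-conductive gases, \emph{J. Math. Fluid Mech.} {\bf 20} (2018), 1641--1665.

\bibitem{DG} B. Desjardins and E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, \emph{Proc. R. Soc. Lond. A} {\bf 455} (1999), 2271--2279.

\bibitem{FN} E. Feireisl and A. Novotn\'y, \emph{Singular limits in thermodynamics of viscous fluids}, 2nd ed., Birkh\"auser, 2017.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, \emph{Ann. Inst. Fourier} {\bf 53} (2003), 1387--1424.

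\bibitem{GJJO} X. Gu, S. Jiang, Q. Ju and Y. Ou, Low Mach number limit of the full Navier-Stokes equations with no-slip boundary conditions and large temperature variations, arXiv:2610.06567.

\bibitem{Haspot} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} {\bf 202} (2011), 427--460.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} {\bf 120} (1995), 215--254.

\bibitem{HWW} F. Huang, T.-Y. Wang and Y. Wang, Diffusive wave in the low Mach limit for compressible Navier-Stokes equations, \emph{Adv. Math.} {\bf 319} (2017), 348--395.

\bibitem{JLM} Q. Ju, R. Li and F. Meng, Low Mach number limit around the planar diffusion wave for 3D Navier-Stokes-Fourier equations, arXiv:2609.27281.

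\bibitem{KT} H. Koch and D. Tataru, Carleman estimates and absence of embedded eigenvalues, \emph{Comm. Math. Phys.} {\bf 267} (2006), 419--449.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Lions84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 223--283.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical topics in fluid mechanics, Vol. 1}, Oxford University Press, 1996.

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} {\bf 20} (1980), 67--104.

\bibitem{MS} G. M\'etivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, \emph{Arch. Ration. Mech. Anal.} {\bf 158} (2001), 61--90.

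\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} {\bf 80} (1958), 931--954.

\bibitem{Str} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} {\bf 44} (1977), 705--714.

\bibitem{VZ} A. Valli and W. M. Zaj\c aczkowski, Navier-Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case, \emph{Comm. Math. Phys.} {\bf 103} (1986), 259--296.

\end{thebibliography}
\end{document}
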